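\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Sent}{\mathbf{S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cp}{Cap}

\begin{document}

\title{Answers to Two Questions on Counting DP-Colorings and List Colorings, up to a Few Extra Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The chromatic polynomial $P(G,m)$ counts the proper $m$-colorings of a graph $G$. The dual DP color function $P^*_{DP}(G,m)$ is the largest number of DP-colorings of a full $m$-fold cover of $G$, and the list color function $P_\ell(G,m)$ is the smallest number of colorings of $G$ from lists of size $m$. We study two questions. (1) Is $P^*_{DP}(G,m)=P(G,m)$ for every bipartite graph, as a 2011 conjecture of Watanabe predicts? (2) To what extent does the list chromatic number $\chi_\ell(G)$ control the gap between $P_\ell$ and $P$? We answer (1) to within two colors: $P^*_{DP}(G,m)\le P(G,m+2)$ for every bipartite $G$ and every $m$. For an arbitrary graph we determine $P^*_{DP}$ to within a bounded number of colors by a signed chromatic polynomial. For (2), we show that $P_\ell(G,m+s)\ge P(G,m)$ with $s=O(\chi_\ell(G))$ when $G$ is bipartite, which is optimal, and with $s=o(m)$ for all graphs as $m/\chi_\ell(G)\to\infty$. None of these results restricts the order or the degrees of $G$. The main tool is a van der Waerden type inequality relating the chromatic polynomial to the independence polynomial.
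\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple. We write $\N=\{1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$, and $N_G(v)$ is the set of neighbors of $v$ in $G$. A \emph{$k$-lift} of $G$ is obtained by replacing each vertex with an independent set of size $k$, its \emph{fiber}, and each edge with a perfect matching between the two fibers. The \emph{bipartite double cover} $G\times K_2$ has vertex set $V(G)\times\{+,-\}$, with $(u,+)$ adjacent to $(v,-)$ exactly when $uv\in E(G)$. Shannon entropy, taken with natural logarithms, is denoted by $\Ent$.

\subsection{List Coloring and DP-Coloring}

List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT79}. An \emph{$m$-assignment} $L$ gives every vertex $v$ of $G$ a set $L(v)$ of $m$ colors. A \emph{proper $L$-coloring} picks a color from each $L(v)$ so that adjacent vertices get different colors. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $m$ for which every $m$-assignment admits such a coloring.

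DP-coloring, due to Dvo\v{r}\'{a}k and Postle~\cite{DP18}, lets each edge decide which pairs of colors conflict. A \emph{full $m$-fold cover} of $G$ is a pair $\mathcal H=(L,H)$, where $H$ arises from an $m$-lift of $G$ with fibers $L(v)$ by turning each fiber into a clique. We denote the lift itself by $H^\times$. An \emph{$\mathcal H$-coloring} is an independent set of $H^\times$ with exactly one vertex in each fiber. When $H^\times$ consists of $m$ disjoint copies of $G$, the cover is \emph{canonical}, and its colorings are the proper $m$-colorings of $G$. The \emph{DP-chromatic number} $\chi_{DP}(G)$ is the least $m$ for which every full $m$-fold cover has a coloring.

\subsection{Counting Proper Colorings, List Colorings, and DP-Colorings}

Let $P(G,m)$, $P(G,L)$, and $P_{DP}(G,\mathcal H)$ count proper $m$-colorings, proper $L$-colorings, and $\mathcal H$-colorings. The \emph{list color function} $P_\ell(G,m)$ of Kostochka and Sidorenko~\cite{KS92} is the minimum of $P(G,L)$ over all $m$-assignments. The minimum of $P_{DP}(G,\mathcal H)$ over full $m$-fold covers is the \emph{DP color function} $P_{DP}(G,m)$ of Kaul and Mudrock~\cite{KM21}, and the maximum is the \emph{dual DP color function} $P^*_{DP}(G,m)$ of Mudrock~\cite{M22}. We always have
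$$P_{DP}(G,m)\le P_\ell(G,m)\le P(G,m)\le P^*_{DP}(G,m),$$
and the central problem in this area is to understand how far the other three functions can be from the chromatic polynomial.

Most general results concern a fixed graph and a large number of colors. Mudrock and Thomason~\cite{MT21} proved that $P(G,m)-P_{DP}(G,m)=O(m^{n-3})$ for each $n$-vertex graph $G$, and that the difference is eventually zero if $G$ has a dominating vertex. See~\cite{DY22,KMSU26} for later work. Donner~\cite{D92} proved that $P_\ell(G,m)=P(G,m)$ for large $m$, and this is now known in the following form.

\begin{thm}[\cite{ZD26}]\label{thm: ZD}
If $G$ is connected with maximum degree $\Delta\ge3$, then $P_\ell(G,m)=P(G,m)$ whenever $m\ge 23.41\Delta$.
\end{thm}

We are interested in comparisons that remain valid when $m$ is far smaller than the degrees of $G$. Two questions stand out. The first asks whether the canonical cover of a bipartite graph has the most colorings.

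\begin{ques}\label{ques: dual}
Is $P^*_{DP}(G,m)=P(G,m)$ for every bipartite graph $G$ and every $m\in\N$?
\end{ques}

A positive answer would follow from a conjecture of Watanabe~\cite{W11}. It asserts that, among the $m$-lifts of a bipartite graph, the union of $m$ disjoint copies has the most independent sets with any prescribed number of vertices in each fiber. Question~\ref{ques: dual} has a positive answer for bipartite generalized theta graphs~\cite{BKM23} and for complete bipartite graphs~\cite{KMS24}. Both facts are contained in a recent theorem, which also extends to graphs glued from such pieces along vertices and edges.

\begin{thm}[\cite{W26}]\label{thm: W}
If $G$ is chordal bipartite, or bipartite with treewidth at most two, then $P^*_{DP}(G,m)=P(G,m)$ for all $m\in\N$.
\end{thm}

The second question originates with Thomassen~\cite{T09}, who asked whether $P_\ell(G,m)=P(G,m)$ as soon as $m$ exceeds $\chi_\ell(G)$ by an absolute constant. Kaul et al.~\cite{KKM24} showed that the answer is no. Indeed, $\chi_\ell(K_{3,t})\le4$, while equality for $K_{3,t}$ fails for some $m$ of order $t/\ln t$~\cite{ZYL26}. These examples leave open whether $\chi_\ell(G)$ limits the \emph{size} of the failure. We measure that size by the number of colors needed to make up for it.

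\begin{ques}\label{ques: list}
In terms of $\chi_\ell(G)$, how large must $s$ be to guarantee that $P_\ell(G,m+s)\ge P(G,m)$?
\end{ques}

Greedy coloring shows that $s$ can be taken to be the degeneracy of $G$. However, the degeneracy can be exponential in $\chi_\ell(G)$, as it is for $K_{d,d}$~\cite{ERT79}.

\subsection{Summary of Results}

Our first theorem answers Question~\ref{ques: dual} to within two colors for all bipartite graphs. We do not settle the exact equality.

\begin{thm}\label{thm: bip}
For every bipartite graph $G$ on $n$ vertices and every $m\in\N$,
$$P(G,m)\le P^*_{DP}(G,m)\le P(G,m+2).$$
Moreover, $P^*_{DP}(G,m)^{1/n}\le e^{6/(m-2)}P(G,m)^{1/n}$ whenever $m\ge3$.
\end{thm}

For an arbitrary graph, a different cover plays the role of the canonical one. Let $P^-(G,2k)$ be the number of maps $\varphi:V(G)\to\{\pm1,\ldots,\pm k\}$ such that $\varphi(u)\ne-\varphi(v)$ for each edge $uv$. This is Zaslavsky's zero-free chromatic polynomial of the all-negative signing of $G$~\cite{Z82}, and it equals $P(G,2k)$ when $G$ is bipartite. Mudrock and Sharbel~\cite{MS24} connected signed colorings with $P^*_{DP}$, and they showed that $P^*_{DP}(K_4,m)$ is not eventually a polynomial. Nevertheless, $P^-$ determines the dual DP color function of every graph to within a bounded number of colors.

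\begin{thm}\label{thm: signed}
For every graph $G$ and every $m\in\N$,
$$P^-(G,2\lfloor m/2\rfloor)\le P^*_{DP}(G,m)\le P^-(G,2\lceil m/2\rceil+4).$$
\end{thm}

The proofs give three further inequalities. The first is within two colors of Zhao's conjectured inequality $P(G,m)^2\le P(G\times K_2,m)$~\cite{Z11}. The third is an approximate form of Watanabe's conjecture.

\begin{cor}\label{cor: more}
The following statements hold for all $m,k\in\N$.\\
(i) Every graph $G$ satisfies $P(G,m)^2\le P^*_{DP}(G,m)^2\le P(G\times K_2,m+2)$.\\
(ii) If $\widetilde G$ is a $k$-lift of a bipartite graph $G$, then $P(\widetilde G,m)\le P(G,m+2)^k$.\\
(iii) Suppose $G$ has bipartition $A,B$. Let $(a_v)_{v\in V(G)}$, $\alpha$, and $\beta$ be nonnegative integers with $a_v\le\alpha$ on $A$ and $a_v\le\beta$ on $B$. In any $m$-lift of $G$, the number of independent sets with $a_v$ vertices in the fiber of each $v$ is at most the corresponding number for $m+\alpha+\beta$ disjoint copies of $G$.
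\end{cor}

We then turn to Question~\ref{ques: list}.

\begin{thm}\label{thm: list}
There is an absolute constant $C$ such that, for $m,s\in\N$, the inequality
$$P_\ell(G,m+s)\ge P(G,m)$$
holds in each of the following cases.\\
(i) $G$ is bipartite and $s\ge C\chi_\ell(G)$.\\
(ii) $G$ is any graph, $m\ge\chi_\ell(G)$, and $s\ge Cm^{2/3}\chi_\ell(G)^{1/3}$.
\end{thm}

Taking $m=2$ shows that an $s$ which works for all $m$ must be at least $\chi_\ell(G)-2$. So (i) is optimal up to the value of $C$. By (ii), for $0<\varepsilon\le1$, lists of size at least $(1+\varepsilon)m$ admit at least $P(G,m)$ colorings once $m\ge (C/\varepsilon)^3\chi_\ell(G)$. In this approximate sense the list chromatic number does govern the threshold that Thomassen asked about.

No such statement holds for $P_{DP}$ and $\chi_{DP}$. Averaging over random covers gives $P_{DP}(K_{d,d},k)\le (ke^{-d/(2k)})^{2d}$, while $P(K_{d,d},m)\ge\lfloor m/2\rfloor^{2d}$. For $m=\lceil d/\sqrt{\ln d}\,\rceil$ and $d\to\infty$, no constant multiple of $m$ colors suffices, even though $\chi_{DP}(K_{d,d})=O(d/\ln d)$~\cite{B16}.

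\section{Proofs of Results}\label{main}

For a graph $G$, a vector $t\in(0,\infty)^{V(G)}$, and a real number $m>0$, define
$$Z_G(t)=\sum_{I\text{ independent}}\ \prod_{v\in I}(e^{t_v}-1)
\qquad\text{and}\qquad
\cp(G,m)=\inf_t\frac{Z_G(t)^m}{\prod_{v\in V(G)}(e\,t_v)}.$$
If $\widetilde G$ is a lift of $G$, then $Z_{\widetilde G}(t)$ is evaluated by giving the value $t_v$ to the entire fiber of $v$. The definition of $\cp$ is modeled on the capacity in Gurvits's proof of the van der Waerden bound for permanents~\cite{G08}. His argument relies on stable polynomials. We use entropy in their place.

It is convenient to allow some vertices to stay uncolored. Given a list assignment $L$ and $r\in\N$, add $r$ new symbols, called \emph{blanks}, to every list. Let $Q_r(G,L)$ be the number of ways to choose a color or a blank at each vertex so that adjacent vertices never receive the same color. Adjacent vertices may receive the same blank. For the graph with no vertices this number is $1$. Let $Q_r(G,m)$ be the minimum of $Q_r(G,L)$ over all $m$-assignments. If $G$ is bipartite, then replacing the blank by $m+1$ on one side and by $m+2$ on the other shows that
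\begin{equation}\label{eq: two}
Q_1(G,L_m)\le P(G,m+2),
\end{equation}
where $L_m$ assigns $[m]$ to every vertex. The core of the paper is the following inequality.

\begin{thm}\label{thm: cap}
If $G$ is bipartite and $m\in\N$, then $P^*_{DP}(G,m)\le\cp(G,m)\le Q_1(G,m)$.
\end{thm}

Two standard ideas from list coloring appear in our constructions: giving each color its own random independent set~\cite{ATV97,K00}, and setting aside a random reserve of colors~\cite{MR00}. We also need four known results. The first is Ruozzi's theorem on lifts of log-supermodular models, specialized to independent sets.

\begin{thm}[{\cite[Theorem 4.1 and Section 4.2]{R12}}]\label{thm: ruozzi}
If $\widetilde G$ is a $k$-lift of a bipartite graph $G$, then $Z_{\widetilde G}(t)\le Z_G(t)^k$ for every $t\in(0,\infty)^{V(G)}$.
\end{thm}

\begin{thm}[Shearer's inequality~\cite{CGFS86}]\label{thm: shearer}
Let $(X_v)_{v\in V}$ be a discrete random vector of finite entropy, and let $(S_c)$ be a finite family of subsets of $V$ covering each element exactly $m$ times. Then $m\Ent((X_v)_{v\in V})\le\sum_c\Ent((X_v)_{v\in S_c})$.
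\end{thm}

\begin{thm}[\cite{A00}]\label{thm: alon}
There is an absolute constant $c_0>0$ such that every subgraph of any graph $G$ has average degree at most $e^{c_0\chi_\ell(G)}$.
\end{thm}

\begin{pro}[\cite{Z10}]\label{pro: double}
For every graph $G$ and every $t\in(0,\infty)^{V(G)}$, we have $Z_G(t)^2\le Z_{G\times K_2}(t)$.
\end{pro}

\begin{proof}
We recall the argument, since we need it with vertex weights. The left side is a sum over pairs $(I,J)$ of independent sets. The right side is a sum over pairs $(I,J)$ with no edge from $I$ to $J$. On both sides the weight of a pair is the same function of $I\cap J$ and $D=I\triangle J$. Suppose these two sets come from a pair of independent sets. Then there are $2^\kappa$ such pairs, where $\kappa$ is the number of components of $G[D]$, and no vertex of $I\cap J$ has a neighbor in $I\cup J$. Placing each component of $G[D]$ entirely in $I$ or entirely in $J$ gives $2^\kappa$ pairs of the second kind.
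\end{proof}

\subsection{Proofs of Theorems~\ref{thm: bip} and~\ref{thm: cap}}

We start with the upper bound on the number of colorings of a cover.

\begin{lem}\label{lem: upper}
If $\mathcal H=(L,H)$ is a full cover of a graph $G$ and $t\in(0,\infty)^{V(G)}$, then
$$P_{DP}(G,\mathcal H)\prod_{v\in V(G)}(e\,t_v)\le Z_{H^\times}(t).$$
\end{lem}

\begin{proof}
Write $V(G)=\{v_1,\ldots,v_n\}$. For $0\le j\le n$, let $W_j$ be the sum of $\prod_{i\le j}(e^{t_{v_i}}-1)^{|I\cap L(v_i)|}$ over the independent sets $I$ of $H^\times$ with $|I\cap L(v_i)|=1$ for all $i>j$. Then $W_0=P_{DP}(G,\mathcal H)$ and $W_n=Z_{H^\times}(t)$.

Fix the part of $I$ outside $L(v_j)$, and suppose $f$ vertices of $L(v_j)$ have no neighbor in it. Summing over $I\cap L(v_j)$ contributes a factor $f$ to $W_{j-1}$ and a factor $e^{t_{v_j}f}$ to $W_j$. Since $ex\le e^x$ for all real $x$, we obtain $e\,t_{v_j}W_{j-1}\le W_j$.
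\end{proof}

For the lower bound, call $x\in\{0,1,2,\ldots\}^{V(G)}$ a \emph{configuration} if its support is independent. Expanding each $e^{t_v}-1$ as a power series shows that
$$\mu_t(x)=\frac1{Z_G(t)}\prod_{v\in V(G)}\frac{t_v^{x_v}}{x_v!}$$
is a probability distribution on configurations. Its entropy and all of its moments are finite.

\begin{lem}\label{lem: minimizer}
For every graph $G$ and real $m>0$, the infimum defining $\cp(G,m)$ is attained at a unique $t$. This $t$ is invariant under the automorphisms of $G$. If $X$ has distribution $\mu_t$, then $\E X_v=1/m$ for every $v$.
\end{lem}

\begin{proof}
Let $n=|V(G)|$, and regard $m\ln Z_G(t)-\sum_v\ln t_v$ as a function of the variables $\ln t_v$. Since $Z_G(t)\ge e^{t_v}$ for each $v$, this function is at least $\sum_v(mt_v/n-\ln t_v)$, so it attains its minimum. Its gradient is $(m\E X_v-1)_v$, and its Hessian is $m$ times the covariance matrix of $X$. That matrix is positive definite, because the zero vector and all unit vectors are configurations. Hence the minimizer is unique, and the remaining claims follow.
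\end{proof}

Suppose $X=(X_a)$ is a random finite array of nonnegative integers and $W$ is a discrete random variable. Put
$$\Sent(X\mid W)=\Ent(X\mid W)-\sum_a\E\ln(X_a!),$$
and define $\Sent(X)$ in the same way without conditioning. All these quantities are finite in our applications. The subtracted term is additive over coordinates, so $\Sent$ inherits the chain rule, subadditivity, and Shearer's inequality from $\Ent$.

\begin{lem}\label{lem: poisson}
Suppose $W$ determines a set of $f=f(W)$ coordinates outside of which $X$ is zero. Suppose also that $T=\sum_aX_a$ has mean $\rho>0$. Then
$$\Sent(X\mid W)\le\E[T\ln f]+\rho\ln(e/\rho),$$
where $T\ln f$ is read as $0$ when $f=0$.
\end{lem}

\begin{proof}
Given $W$ with $f\ge1$, let $\nu$ make the $f$ allowed coordinates independent Poisson variables of mean $\rho/f$. Then $-\ln\nu(X)=\rho+T\ln(f/\rho)+\sum_a\ln(X_a!)$. By Gibbs' inequality, the entropy of $X$ given this value of $W$ is at most the conditional mean of that expression. When $f=0$ the conditional entropy is $0$. Now average over $W$.
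\end{proof}

The next lemma converts independent configurations, one for each color, into a coloring with one blank. The case $\rho=1$ and $U=V(G)$ is enough for Theorem~\ref{thm: cap}. The general case is used for Theorem~\ref{thm: signed}.

\begin{lem}\label{lem: key}
Let $G$ be a bipartite graph on $n$ vertices, let $L$ be an $m$-assignment for $G$, and let $0<\rho\le1$. Let $U$ be a random subset of $V(G)$ such that, for each vertex $v$, the event $v\in U$ has probability $\rho$ and is independent of $U\cap N_G(v)$. Then
$$\E\ln Q_1(G[U],L)\ge\rho\ln\big(\rho^n\cp(G,m/\rho)\big).$$
\end{lem}

\begin{proof}
Let $A,B$ be a bipartition of $G$, and write $*$ for the blank. Let $t$ attain $\cp(G,m/\rho)$, and let $\Xi$ have distribution $\mu_t$. By Lemma~\ref{lem: minimizer}, $\E\Xi_v=\rho/m$ for every $v$. Consequently,
\begin{equation}\label{eq: start}
m\Sent(\Xi)=m\ln Z_G(t)-\rho\sum_v\ln t_v.
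\end{equation}

For each color $c$, take a copy of $\Xi$ and set its $v$-coordinate to zero whenever $c\notin L(v)$. Call the result $X^c$. For each $v\in B$, choose a uniformly random linear order on $L(v)\cup\{*\}$. Make these copies, these orders, and $U$ mutually independent. Write $X_v=(X^c_v)_{c\in L(v)}$ and $T_v=\sum_cX_v^c$, so that $\E T_v=\rho$. Let $X_A=(X_v)_{v\in A}$ and $X_B=(X_v)_{v\in B}$.

We color $B$ first. For $v\in B$, let
$$F_v=\{c\in L(v):X^c_u=0\text{ for all }u\in N_G(v)\}.$$
If $v\in U$, let $Y_v$ be the first element of $F_v\cup\{*\}$ in the order chosen at $v$. Otherwise let $Y_v=*$. Put $Y=(Y_v)_{v\in B}$. For $u\in A$, let
$$F_u=L(u)\setminus\{Y_v:v\in N_G(u)\}.$$
Write $f_w=|F_w|$ for each $w\in V(G)$. On either side of the bipartition, $X^c_w>0$ implies $c\in F_w$. We claim that
\begin{equation}\label{eq: claim}
\E[T_w\ln f_w]\le\rho\,\E\ln(f_w+1)\qquad\text{for every }w\in V(G).
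\end{equation}

Fix $w$ and $c\in L(w)$. We will define a random variable $f'$ with three properties: it is independent of $X^c$; we always have $f'\le f_w$; and $f_w=f'+1$ whenever $X_w^c>0$. If $w\in B$, then $f'=|F_w\setminus\{c\}|$ has these properties.

Suppose $w\in A$. For $v\in B\cap U$, let $Y'_v$ be the first element of $(F_v\setminus\{c\})\cup\{*\}$, and for $v\in B\setminus U$ let $Y'_v=*$. Set
$$f'=\big|L(w)\setminus(\{c\}\cup\{Y'_v:v\in N_G(w)\})\big|.$$
This is determined by $U$, the orders, and the configurations of the colors other than $c$. So it is independent of $X^c$. Each $Y_v$ equals $Y'_v$ or $c$, which gives $f'\le f_w$. Finally, if $X^c_w>0$, then $c\notin F_v$ for each $v\in N_G(w)$. In that case $Y_v=Y'_v$ for all these $v$, and $f_w=f'+1$.

The three properties yield
$$\E[X_w^c\ln f_w]=\E[X_w^c\ln(f'+1)]=\frac\rho m\,\E\ln(f'+1)\le\frac\rho m\,\E\ln(f_w+1).$$
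Summing over the $m$ colors of $L(w)$ proves~\eqref{eq: claim}.

Let $h_w=\rho\,\E\ln(f_w+1)$ and $\lambda=\rho\ln(e/\rho)$. The variable $f_w$ is determined by $X_A$, the orders, and $U\cap N_G(w)$. It is therefore independent of the event $w\in U$, and
\begin{equation}\label{eq: h}
h_w=\E\big[\mathbf 1_{\{w\in U\}}\ln(f_w+1)\big].
\end{equation}
For $v\in B$ the set $F_v$ is determined by $X_A$. Theorem~\ref{thm: shearer}, Lemma~\ref{lem: poisson}, and~\eqref{eq: claim} give
$$m\Sent(\Xi)\le\sum_c\Sent(X^c)=\Sent(X_A)+\Sent(X_B\mid X_A)\le\Sent(X_A)+\sum_{v\in B}h_v+\lambda|B|.$$
By~\eqref{eq: h}, $\sum_{v\in B}h_v=\Ent(Y\mid X_A,U)$. Since $X_A$ is independent of $U$, the chain rule shows that
$$\Sent(X_A)+\Ent(Y\mid X_A,U)=\Ent(Y\mid U)+\Sent(X_A\mid Y,U).$$
For $u\in A$ the set $F_u$ is determined by $Y$. A second use of Lemma~\ref{lem: poisson} and~\eqref{eq: claim} gives $\Sent(X_A\mid Y,U)\le\sum_{u\in A}h_u+\lambda|A|$. Altogether,
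\begin{equation}\label{eq: end}
m\Sent(\Xi)-\lambda n\le\Ent(Y\mid U)+\sum_{u\in A}h_u.
\end{equation}

Now let each $u\in A\cap U$ choose independently and uniformly from $F_u\cup\{*\}$. Together with $Y$, this produces one of the objects counted by $Q_1(G[U],L)$. By~\eqref{eq: h}, its entropy given $U$ is the right side of~\eqref{eq: end}. That side is therefore at most $\E\ln Q_1(G[U],L)$. By~\eqref{eq: start}, the left side of~\eqref{eq: end} equals $\rho\ln(\rho^n\cp(G,m/\rho))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cap}]
Let $\mathcal H=(L,H)$ be a full $m$-fold cover of $G$. Lemma~\ref{lem: upper} and Theorem~\ref{thm: ruozzi} give $P_{DP}(G,\mathcal H)\prod_v(e\,t_v)\le Z_G(t)^m$ for every $t$. This proves the first inequality. The second is Lemma~\ref{lem: key} with $\rho=1$ and $U=V(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bip}]
The canonical cover shows that $P(G,m)\le P^*_{DP}(G,m)$. Theorem~\ref{thm: cap} and~\eqref{eq: two} give
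\begin{equation}\label{eq: sandwich}
P^*_{DP}(G,m)\le\cp(G,m)\le P(G,m+2).
\end{equation}

For the last assertion, let $g(x)=\ln\cp(G,x)$. As an infimum of affine functions, $g$ is concave. Each side of the bipartition is independent, so $\frac12\sum_vt_v\le\ln Z_G(t)\le\sum_vt_v$. It follows that $n\ln(x/2)\le g(x)\le n\ln x$. With $x=m-2$, concavity gives
$$\frac{g(m)-g(x)}2\le\frac{g(x)-g(x/2)}{x/2}\le\frac{2n\ln4}{x}\le\frac{3n}x.$$
By~\eqref{eq: sandwich}, $\ln P^*_{DP}(G,m)\le g(m)$ and $g(m-2)\le\ln P(G,m)$, which completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm: signed} and Corollary~\ref{cor: more}}

In this subsection $G$ is a graph on $n$ vertices and $G'=G\times K_2$.

\begin{lem}\label{lem: general}
For every $m\in\N$, we have $P^*_{DP}(G,m)^2\le\cp(G',m)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: minimizer}, the vector attaining $\cp(G',m)$ takes a common value $t_v$ at $(v,+)$ and $(v,-)$. If $(L,H)$ is a full $m$-fold cover of $G$, then $H^\times\times K_2$ is an $m$-lift of the bipartite graph $G'$. Proposition~\ref{pro: double} and Theorem~\ref{thm: ruozzi} give $Z_{H^\times}(t)^2\le Z_{H^\times\times K_2}(t)\le Z_{G'}(t)^m$. Now apply Lemma~\ref{lem: upper}.
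\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: signed}]
For the lower bound, label each fiber with $\pm1,\ldots,\pm\lfloor m/2\rfloor$, together with $0$ if $m$ is odd. On every edge, match $c$ with $-c$. This full $m$-fold cover has at least $P^-(G,2\lfloor m/2\rfloor)$ colorings.

For the upper bound, let $k=\lceil m/2\rceil$. Given $\sigma:V(G)\to\{+,-\}$, let $G_\sigma$ be the spanning bipartite subgraph of $G$ whose edges are those joining vertices of opposite signs. Sorting the maps $\varphi$ by their signs gives
$$P^-(G,2k+4)=\sum_\sigma P(G_\sigma,k+2).$$
Choose $\sigma$ uniformly at random, and let $U=\{(v,\sigma(v)):v\in V(G)\}$. Then $G'[U]\cong G_\sigma$. The set $U$ satisfies the hypothesis of Lemma~\ref{lem: key} in $G'$ with $\rho=1/2$, because $(v,+)$ and $(v,-)$ are not adjacent. By~\eqref{eq: two}, Jensen's inequality, and that lemma,
$$P^-(G,2k+4)\ge2^n\exp\big(\E\ln Q_1(G'[U],L_k)\big)\ge\cp(G',2k)^{1/2}.$$
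Since $Z_{G'}\ge1$, we have $\cp(G',2k)\ge\cp(G',m)$. Lemma~\ref{lem: general} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: more}]
Statement~(i) follows from Lemma~\ref{lem: general} and from~\eqref{eq: sandwich} applied to $G'$. For Statement~(ii), Theorem~\ref{thm: ruozzi} gives $\cp(\widetilde G,m)\le\cp(G,m)^k$. Now apply~\eqref{eq: sandwich} to both $\widetilde G$ and $G$.

For Statement~(iii), we may assume that some $a_v$ is positive. Form a bipartite graph $G^a$ by replacing each $v$ with $a_v$ pairwise nonadjacent clones, where clones of adjacent vertices are adjacent. Giving each clone a copy of the fiber of $v$ turns the given $m$-lift into a full $m$-fold cover of $G^a$. Each independent set that we wish to count yields $\prod_va_v!$ colorings of this cover, and different sets yield different colorings. By Theorem~\ref{thm: cap}, there are at most $Q_1(G^a,L_m)/\prod_va_v!$ such sets.

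Introduce $\alpha$ extra colors for $A$ and $\beta$ other extra colors for $B$. For one vertex $v$ at a time, change the rule for its clones: they may no longer use the blank, they may use the extra colors of their side, and they must receive distinct colors. Fix the choices at all other vertices, and suppose $f$ colors of $[m]$ are available at $v$. The old rule allows $(f+1)^{a_v}$ choices. The new rule allows at least $(f+1)(f+2)\cdots(f+a_v)$. So the total count never decreases. At the end, it is at most $\prod_va_v!$ times the number of independent sets of the required kind in $m+\alpha+\beta$ disjoint copies of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: list}}

We first show that blanks can be traded for extra colors, at a price that does not depend on the size of the lists or on the order of the graph.

\begin{lem}\label{lem: blanks}
There is an absolute constant $C_1$ such that $P_\ell(G,k+s)\ge Q_r(G,k)$ for every graph $G$ and all $k,r,s\in\N$ with $s\ge C_1r(\chi_\ell(G)+\ln r)$.
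\end{lem}

\begin{proof}
Put $n=|V(G)|$, $\ell=\chi_\ell(G)$, $K=k+r$, and $d=e^{c_0\ell}$, with $c_0$ as in Theorem~\ref{thm: alon}. Let $\mu=s/(2r+2)$, so that $\mu\ge C_1(\ell+\ln r)/4$. Taking $C_1\ge8$ ensures that $\mu\ge2\ell$ and $s\ge r+1$.

Let $L$ be a $(k+s)$-assignment. Form disjoint random sets $R_0,\ldots,R_r$ of colors by treating the colors independently and placing each in $R_i$ with probability $\mu/(k+s)$. Let $R$ be their union. Then $|L(v)\cap R_i|$ and $|L(v)\cap R|$ are binomial with means $\mu$ and $s/2$. Set $x_v=\max\{|L(v)\cap R|-s,0\}$. Call $v$ \emph{good} if $x_v=0$ and $|L(v)\cap R_i|\ge\ell$ for all $i$, and \emph{bad} otherwise. The Chernoff bounds give $\Pr(|L(v)\cap R_i|<\ell)\le e^{-\mu/8}$, and $\Pr(|L(v)\cap R|\ge x)\le e^{-x/6}$ for $x\ge s$. Hence both $\Pr(v\text{ is bad})$ and $\E x_v$ are at most $\eta=(r+7)e^{-\mu/8}$.

Call $v$ \emph{small} if $\deg(v)\le k/4$, and \emph{large} otherwise. Let $D$ be the set of small bad vertices, let $W$ be the set of large bad vertices, and put $w_v=|N_G(v)\cap W|$. Define
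$$\theta_v=\begin{cases}
2\deg(v)/K&\text{if }v\in D,\\
2w_v/K&\text{if $v$ is small and good},\\
x_v+(r+1)\mathbf 1_{\{v\in W\}}+w_v&\text{if $v$ is large}.
\end{cases}$$
There are at most $4dn/k\le4d(r+1)n/K$ large vertices, and they induce a subgraph of average degree at most $d$. Therefore
$$\E\sum_v\theta_v\le\frac{\eta n}K\big(4d+4d(r+1)(r+2+d)\big)\le\frac n{2K},$$
provided $C_1$ is large enough in terms of $c_0$. Fix $R_0,\ldots,R_r$ with $\sum_v\theta_v\le n/(2K)$.

By the definition of $\ell$, the graph $G-D$ has a proper $L$-coloring $\psi_0$ that uses colors from $R_0$ on all good vertices. Likewise, for each $i\in[r]$, the subgraph induced by the good vertices has a proper $L$-coloring $\psi_i$ using only colors from $R_i$. For every $v$, choose a $k$-subset $L'(v)$ of $L(v)$ with exactly $x_v$ colors in $R$.

Consider the objects counted by $Q_{r+1}(G-D,L')$, with blanks $*_0,\ldots,*_r$. We will read $*_i$ at $v$ as the color $\psi_i(v)$. To make this legitimate, forbid the following options at each $v\notin D$:
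\begin{itemize}
\item the colors in $L'(v)\cap R$;
\item if $v\in W$, the blanks $*_1,\ldots,*_r$ and the ordinary color $\psi_0(v)$;
\item any remaining option that is read as $\psi_0(u)$ for a neighbor $u\in W$.
\end{itemize}
At most $x_v+(r+1)\mathbf 1_{\{v\in W\}}+w_v$ options are forbidden at $v$. The blank $*_0$ is never forbidden, because $\psi_0$ is proper.

The surviving options at a vertex are read as distinct colors. Moreover, each surviving object is read as a proper $L$-coloring of $G-D$. Indeed, the third rule prevents every conflict involving a blank on $W$. A blank $*_i$ on a good vertex is read as a color of $R_i$, while all surviving ordinary colors lie outside $R$. So any other conflict would be between two copies of one blank $*_i$, and $\psi_i$ is proper.

Impose the prohibitions one vertex at a time. Fix the choices away from $v$. If $j$ options are forbidden at $v$ and $a$ usable options remain, then the count is multiplied by at least $a/(a+j)\ge e^{-j/a}$. We always have $a\ge1$. If $v$ is small and good, then $j\le w_v$ and $a\ge K+1-2\deg(v)\ge K/2$. In all cases the factor is at least $e^{-\theta_v}$.

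Finally, color $D$ greedily. Each $v\in D$ has at least $k+s-\deg(v)\ge(K+1)e^{-\theta_v}$ choices. Since $(K+1)^{|D|}Q_{r+1}(G-D,L')\ge Q_{r+1}(G,L')$, we obtain
$$P(G,L)\ge e^{-n/(2K)}Q_{r+1}(G,L').$$
Allowing one more blank at a vertex with at most $K$ options multiplies the count by at least $1+1/K\ge e^{1/(2K)}$. Thus $Q_{r+1}(G,L')\ge e^{n/(2K)}Q_r(G,L')$, and $P(G,L)\ge Q_r(G,k)$.
\end{proof}

Lemma~\ref{lem: key} is not available when $G$ is not bipartite. In its place we use the following result. Its proof runs one random coloring for each color in the lists and coordinates them at every vertex.

\begin{lem}\label{lem: sequential}
Let $0<\varepsilon\le1$, and let $m,k,r\in\N$ satisfy $k\ge(1+\varepsilon)^2m$ and $r\ge\max\{2,\varepsilon^{-2}\}$. Then $Q_{2r}(G,k)\ge P(G,m)$ for every graph $G$.
\end{lem}

\begin{proof}
Assume $P(G,m)>0$, and let $L$ be a $k$-assignment. Write $V(G)=\{v_1,\ldots,v_n\}$, let $\varphi$ be a uniformly random proper $m$-coloring, and put $\gamma=(1+\varepsilon)m/k\le1/(1+\varepsilon)$. We build, one vertex at a time, a coloring $\varphi_c$ for each color $c$ occurring in $L$, together with an object $Y$ counted by $Q_{2r}(G,L)$. Let $\mathcal F_i$ record all choices made at $v_1,\ldots,v_i$.

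At step $i$, let $\nu_c$ be the distribution of $\varphi(v_i)$ given that $\varphi$ agrees with $\varphi_c$ on $v_1,\ldots,v_{i-1}$. Put $p_c=\nu_c(1)$. Go through the colors $c\in L(v_i)$ with $p_c\le1/r$ in nondecreasing order of $p_c$. Give each the largest mass $\pi_c\le\gamma p_c$ that keeps the total mass at most $1$. Set $\pi_c=0$ for all other colors.

Let $Y(v_i)=c$ with probability $\pi_c$, and divide the remaining probability equally among the $2r$ blanks. If $Y(v_i)=c$, set $\varphi_c(v_i)=1$. For each color $c\ne Y(v_i)$, draw $\varphi_c(v_i)$ independently from $(\nu_c-\pi_c\delta_1)/(1-\pi_c)$, where $\delta_1$ is the point mass at $1$.

Given $\mathcal F_{i-1}$, the distribution of $\varphi_c(v_i)$ is $\nu_c$. So each $\varphi_c$ has the same distribution as $\varphi$. Since $Y^{-1}(c)\subseteq\varphi_c^{-1}(1)$, the map $Y$ is indeed counted by $Q_{2r}(G,L)$.

We claim that for every real function $g$ on proper $m$-colorings and every vertex $v$,
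\begin{equation}\label{eq: var}
\Var\Big(\sum_{c\in L(v)}g(\varphi_c)\Big)\le2k\Var g(\varphi).
\end{equation}
Let $M_{c,i}$ be the mean of $g(\varphi)$ given that $\varphi$ agrees with $\varphi_c$ on $v_1,\ldots,v_i$. For each $c$ this is a martingale with respect to $(\mathcal F_i)$. Fix $i$, condition on $\mathcal F_{i-1}$, and write $D_c=M_{c,i}-M_{c,i-1}$ and $y=Y(v_i)$. The variables $D_c$ are independent given $y$, and $\E[D_c\mid y]=a_c+b_c\mathbf 1_{\{y=c\}}$ for some constants $a_c$ and $b_c$. The events $y=c$ are disjoint, and $\pi_c\le1/2$. With all sums over $c\in L(v)$, it follows that
\begin{align*}
\Var\Big(\sum_cD_c\Big)&\le\sum_c\E\Var(D_c\mid y)+\sum_c\pi_cb_c^2\\
&\le2\sum_c\Big(\E\Var(D_c\mid y)+\pi_c(1-\pi_c)b_c^2\Big)=2\sum_c\Var D_c.
\end{align*}
Martingale increments are orthogonal, so averaging over $\mathcal F_{i-1}$ and summing over $i$ proves~\eqref{eq: var}.

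We now compare entropies at a fixed step $i$. Let $p$ be the conditional probability that $\varphi(v_i)=1$ given $\varphi(v_1),\ldots,\varphi(v_{i-1})$. For $z\ge0$, put
$$F(z)=m\,\E\big[p\,\mathbf 1_{\{p\le e^{-z}\}}\big]\qquad\text{and}\qquad J(z)=\gamma\sum_{c\in L(v_i)}p_c\mathbf 1_{\{p_c\le e^{-z}\}}.$$
The symmetry among the $m$ colors gives $F(z)\le m\E p=1$ and
\begin{equation}\label{eq: old}
\Ent(\varphi(v_i)\mid\varphi(v_1),\ldots,\varphi(v_{i-1}))=m\,\E[p\ln(1/p)]=\int_0^\infty F(z)\,dz\le\ln r+\int_{\ln r}^\infty F(z)\,dz.
\end{equation}
We have $\E J(z)=(1+\varepsilon)F(z)$. Applying~\eqref{eq: var} with $g=p\,\mathbf 1_{\{p\le e^{-z}\}}$ gives
$$\Var J(z)\le2k\gamma^2e^{-z}F(z)/m\le2e^{-z}F(z).$$
If $F(z)>0$, then the inequality $x-b\le x^2/(4b)$, with $x=\E J(z)-J(z)$ and $b=\varepsilon F(z)$, shows that $\E\max\{F(z)-J(z),0\}\le e^{-z}/(2\varepsilon)$. Hence
\begin{equation}\label{eq: min}
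\E\min\{J(z),1\}\ge F(z)-\frac{e^{-z}}{2\varepsilon}.
\end{equation}
This also holds when $F(z)=0$.

For $z\ge\ln r$, our choice of masses makes the sum of $\pi_c$ over the colors with $p_c\le e^{-z}$ equal to $\min\{J(z),1\}$. Each color $c$ is chosen with probability at most $p_c/(1+\varepsilon)$, and each blank with probability at most $1/((1+\varepsilon)r)$. Using~\eqref{eq: min}, we get
\begin{align*}
\Ent(Y(v_i)\mid\mathcal F_{i-1})&\ge\ln(1+\varepsilon)+\ln r+\E\sum_{c:\,\pi_c>0}\pi_c\ln\frac1{rp_c}\\
&=\ln(1+\varepsilon)+\ln r+\int_{\ln r}^\infty\E\min\{J(z),1\}\,dz\\
&\ge\ln(1+\varepsilon)-\frac1{2\varepsilon r}+\ln r+\int_{\ln r}^\infty F(z)\,dz.
\end{align*}
Since $\ln(1+\varepsilon)\ge\varepsilon/2\ge1/(2\varepsilon r)$, this is at least the entropy in~\eqref{eq: old}. Summing over $i$ gives
$$\ln Q_{2r}(G,L)\ge\Ent(Y)\ge\sum_{i=1}^n\Ent(Y(v_i)\mid\mathcal F_{i-1})\ge\Ent(\varphi)=\ln P(G,m).\qedhere$$
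\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: list}]
Let $\ell=\chi_\ell(G)$. If $G$ is bipartite and $s\ge C_1\ell$, then Lemma~\ref{lem: blanks} with $r=1$ and Theorem~\ref{thm: cap} give
$$P_\ell(G,m+s)\ge Q_1(G,m)\ge P^*_{DP}(G,m)\ge P(G,m).$$
This proves Statement~(i).

For Statement~(ii), let $\varepsilon=(\ell/m)^{1/3}\le1$. The hypothesis says that $s\ge C\varepsilon m$, and $\varepsilon m\ge\sqrt m$. If $m\ge e^{2c_0\ell}$, then Theorem~\ref{thm: alon} shows that the degeneracy of $G$ is at most $\sqrt m\le s$. Greedy coloring then gives $P_\ell(G,m+s)\ge m^{|V(G)|}\ge P(G,m)$.

Suppose instead that $m<e^{2c_0\ell}$. Let $k=\lceil(1+\varepsilon)^2m\rceil\le m+4\varepsilon m$ and $r=\lceil\varepsilon^{-2}\rceil+1\le3\varepsilon^{-2}$. Then $\ln(2r)\le\ln(6m)=O(\ell)$ and $2r\ell\le6\varepsilon m$. So, if $C$ is large enough,
$$m+s-k\ge(C-4)\varepsilon m\ge2C_1r(\ell+\ln(2r)).$$
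Lemmas~\ref{lem: blanks} and~\ref{lem: sequential} now give $P_\ell(G,m+s)\ge Q_{2r}(G,k)\ge P(G,m)$.
\end{proof}

We do not know whether $s=O(\chi_\ell(G))$ suffices for every graph. By Lemma~\ref{lem: blanks}, it would be enough to find an absolute constant $r$ such that $Q_r(G,m)\ge P(G,m)$ for all $G$ and $m$.

\end{document}
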